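# Learning Non-Markovian Quantum Noise from Randomly Detuned Swap Spectroscopy with a Near-Optimal Number of Shots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-level-system (TLS) defects cause qubit errors that depend on the control waveform of each gate. Swap spectroscopy finds these defects by a frequency scan whose cost is proportional to the bandwidth. We show that a nearly logarithmic cost is enough. A Ramsey shot with a Lorentzian-distributed qubit frequency and an exponentially distributed hold time gives an unbiased estimate of a known function of the environment's self-energy, at a complex frequency of our choice. Consider any number of defects, of arbitrary linewidths and separations, with total squared coupling at most $\Lambda^2$ in a band $[-W,W]$. For $\Lambda T\le1$, we predict the qubit amplitude after every frequency-control waveform of duration $T$ to error $\varepsilon$ from $O(\kappa^2+\kappa L\log L)$ shots, where $\kappa=(\Lambda T)^2/\varepsilon$ and $L=\log_2(4+WT)$. Every adaptive protocol needs $\Omega(\kappa^2+\kappa L)$ shots. Conventional swap spectroscopy needs $\Omega(WT/\sqrt\varepsilon)$, however its data are sampled and fitted. The learned model also predicts two-qubit gate channels with a controlled error.

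---

TLS defects limit the coherence of superconducting qubits [1], and their frequencies drift, so they must be characterized repeatedly [2]. Niu et al. [3] derived gate-dependent qubit–TLS dynamics in a weak-coupling limit and in a coherent limit. They then learned the parameters of one defect from swap spectroscopy, using logarithmically spaced hold times and a neural network trained by an evolutionary algorithm. Their evidence of efficiency is empirical. Bayesian design [4], octave sampling [5] and real-time adaptive estimation [6] reduce the data requirement further, but the cost of finding unknown defects remains linear in the bandwidth. Rigorous guarantees exist for other tasks. Reference [7] learns the first $M$ derivatives of Gaussian memory kernels at zero time, with a sample bound of order $e^{O(M^2\log M)}$. Compressed sensing recovers sparse dephasing spectra from few pulse settings [8]. We know of no earlier determination of the number of shots needed to learn a TLS environment.

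Here we determine that number up to a factor $\log\log(WT)$, in the regime $\Lambda T\le1$ where gates are usable. Our protocol keeps the constant-frequency hold of swap spectroscopy and replaces its population readout by a Ramsey readout. Its analysis is nonperturbative and assumes nothing about the number, spacing or linewidths of the defects. It has no nonconvex fitting step. We also prove that no choice of hold times or fitting algorithm lets the conventional experiment match its dependence on bandwidth. All results are analytical.

We set $\hbar=1$ and measure angular frequencies from the center of the band. In the rotating wave approximation, a qubit with controllable frequency $f(t)$ is described by

$$
H(t)=f(t)\,\sigma^+\sigma^-+\sum_j\omega_j\tau_j^+\tau_j^-+\sum_j\lambda_j(\sigma^+\tau_j^-+\sigma^-\tau_j^+). \tag{1}
$$

Defect $j$ also undergoes Markovian zero-temperature relaxation and pure dephasing, with total coherence decay rate $\Gamma_j\ge0$. The defects start each shot in their ground states. The only prior knowledge is

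$$
|\omega_j|\le W,\qquad \sum_j\lambda_j^2\le\Lambda^2 . \tag{2}
$$

A waveform is any bounded, piecewise continuous $f$. It multiplies the qubit coherence by an amplitude $c_f(t)$, which obeys the exact equation

$$
\dot c=-if(t)c-\int_0^tK(t-s)c(s)\,ds,\qquad c(0)=1,\qquad K(t)=\sum_j\lambda_j^2e^{-(\Gamma_j+i\omega_j)t}. \tag{3}
$$

This is the standard pseudomode description [9] (Appendix A). Without pure dephasing, the excited population is multiplied by $|c_f|^2$, so $c_f$ fixes the whole channel. The environment enters through its self-energy, which we write as

$$
q(z)=\int_0^\infty K(t)e^{izt}dt=\sum_j\frac{\lambda_j^2}{\Gamma_j-i(z-\omega_j)},\qquad \operatorname{Im}z>0 . \tag{4}
$$

A *shot* prepares a qubit state, applies a waveform of any duration, and ends with a two-outcome qubit measurement. Each choice may depend on earlier outcomes. A protocol *learns the environment* if, for every environment obeying (2), with probability at least $2/3$ it outputs a rule $\hat c$ such that

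$$
|\hat c_f(t)-c_f(t)|\le\varepsilon\quad\text{for all waveforms } f \text{ and all } 0\le t\le T .
$$

The cost depends on two numbers,

$$
\kappa=\frac{(\Lambda T)^2}{\varepsilon},\qquad L=\log_2(4+WT).
$$

Roughly, $\kappa$ is the largest number of defects that can each cause an error $\varepsilon$.

**Result 1.** *For $0<\varepsilon\le1/2$ and $\kappa\ge1$, the environment can be learned from*

$$
N=O\!\left((1+\Lambda T)^4\kappa^2+\kappa L\log L\right) \tag{5}
$$

*Ramsey shots, each at a constant qubit frequency. The implied constant is absolute.*

The physical reason is that a defect at a large detuning $\Delta$ changes the qubit population by only $O(\lambda^2/\Delta^2)$, whereas it shifts the phase by $\lambda^2t/\Delta$. A long Ramsey shot therefore responds to a wide frequency interval. The difficulty is that an unknown number of nearby defects can make this response arbitrarily complicated. Randomizing the detuning removes the difficulty exactly.

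Draw the qubit frequency $x$ from a Lorentzian of center $E$ and half-width $h$. Draw the hold time $t$ from an exponential distribution of rate $p$. One Ramsey shot then gives a complex number $Y$, with $|Y|=2$, whose mean is

$$
\mathbb E\,Y=\frac{p}{p+q\big(E+i(h+p)\big)} \tag{6}
$$

(Appendix B). That a Lorentzian average shifts a frequency into the complex plane is Lloyd's identity [10], which is also used to simulate dissipation with unitary dynamics [11]. We use it to set the spectral resolution $h+p$ separately from the sensitivity $p$.

Equation (6) lets a bounded number of shots test whether a wide interval holds appreciable coupling weight. We bisect the intervals that do, as in the dyadic search for frequent items in a data stream [12]. Only $O(\kappa)$ intervals survive at each scale. At resolution $1/T$, we measure $q$ on the survivors, giving more shots to those where $|q|$ is large (Appendix C). Solving one linear equation then predicts any waveform (Appendix A).

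Both terms of (5) are needed, apart from the factor $\log L$.

**Result 2.** *Let $\Lambda T\le1$, $\kappa\ge2500$ and $WT\ge1$. Every protocol that learns the environment uses*

$$
N=\Omega(\kappa^2+\kappa L) \tag{7}
$$

*shots, even with arbitrary waveforms, durations and adaptivity.*

In particular, the optimal cost in this regime is $\Theta(\kappa^2)$ whenever $L\log L\le\kappa$.

For comparison with earlier methods, call a shot *conventional* if it excites the qubit, ramps to a fixed frequency, holds for any time, ramps back, and measures the population. Each ramp may have any shape and last up to $T$. This is the type of experiment used in Refs. [3–6].

**Result 3.** *Let $\Lambda T\le1$ and $\kappa\ge8$. Every protocol that learns the environment from conventional shots uses*

$$
N=\Omega\!\left(WT/\sqrt\varepsilon\right) \tag{8}
$$

*shots, even if there is at most one defect.*

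Both lower bounds are proved in Appendix D. At fixed $\Lambda T$ and $\varepsilon$, the randomized protocol is thus exponentially better in its dependence on bandwidth than Moiré sampling, octave sampling, or any adaptive variant of them.

The single-defect parameters sought in Ref. [3] follow directly. Suppose $\Lambda/2\le\lambda\le\Lambda$ and $\Gamma\le\Lambda$, and take $T=1/\Lambda$ and $\varepsilon$ small. The protocol returns $q(E+i\Lambda)$ to error $\varepsilon\Lambda/4$ for all $E$. The peak of its modulus gives a point $E_*$ within $O(\Lambda)$ of $\omega$. The function $1/q=[\Gamma+\Lambda-i(E-\omega)]/\lambda^2$ is affine in $E$, and it is known to $O(\varepsilon/\Lambda)$ at $E_*$ and at $E_*+\Lambda$. These two values give $\lambda$, $\omega$ and $\Gamma$ to error $O(\varepsilon\Lambda)$.

When $\Lambda T\le1$ and $WT$ is a large enough multiple of $\kappa$, the guarantee also survives a finite tuning range, preparation and readout errors, and qubit noise of strength up to $\Lambda^2/W$ (Appendix E).

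We turn last to two-qubit gates. Let each qubit have its own defects obeying (2), and run the protocol once on each qubit separately.

**Result 4.** *Let $\Lambda T\le1$. With probability at least $4/5$, the following holds for every two-qubit control Hamiltonian of duration at most $T$. The data give a prediction $\hat{\mathcal E}$ of the gate channel $\mathcal E$ with*

$$
\|\hat{\mathcal E}-\mathcal E\|_\diamond\le6\varepsilon+50(\Lambda T)^4 . \tag{9}
$$

*The average gate fidelity is predicted to the same accuracy.*

This includes microwave driving and TLS pure dephasing (Appendix F). Second-order formulas for TLS-induced gate errors appear in Refs. [3,13]. The new point is that they can be evaluated, with an error guarantee, without identifying any individual defect.

## Conclusion

Random detuning turns a tunable qubit into a direct probe of its environment at complex frequencies. The gate-dependent noise of any collection of defects in the model (1) can then be learned with a number of shots that is nearly logarithmic in the bandwidth, and nearly optimal for $\Lambda T\le1$.

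The saving is in preparations and readouts. The total hold time is still nearly linear in $W$, and the protocol needs phase coherence that population measurements do not. The constants are large and unoptimized, so the advantage over a scan is asymptotic. We assume that the defects are static during a run and reset between shots. The factor $\log L$, the optimal cost for $\Lambda T\gg1$, and the power of slow frequency sweeps with population readout remain open.

## Appendix A: Exact TLS–Qubit Dynamics

### 1. Qubit amplitude

Let $|G\rangle$ be the state with no excitation. Every jump operator, $\tau_j^-$ or $\tau_j^+\tau_j^-$, annihilates it. If $|\psi\rangle$ has one excitation, the master equation therefore preserves the form $|\psi\rangle\langle G|$. The qubit and defect components of $|\psi\rangle$ obey

$$
\dot c=-ifc-i\sum_j\lambda_jb_j,\qquad \dot b_j=-(\Gamma_j+i\omega_j)b_j-i\lambda_jc . \tag{A1}
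$$

The master equation conserves the difference between the excitation numbers of ket and bra. No other part of the initial state can then contribute to the qubit coherence. Eliminating $b_j$ gives (3). The norm of $\psi$ does not increase, so $|c|\le1$.

For constant $f=x$, put $\tilde c(t)=e^{ixt}c(t)$. Cauchy–Schwarz in (A1), and $|K|\le\Lambda^2$ in (3), give

$$
|\dot{\tilde c}|\le\Lambda,\qquad|\tilde c(t)-1|\le\Lambda^2t^2/2 . \tag{A2}
$$

The Laplace transform of (3) gives, for $p>0$,

$$
\int_0^\infty pe^{-pt}\tilde c(t)\,dt=\frac{p}{p+q(x+ip)} . \tag{A3}
$$

### 2. Self-energy

For $z=E+iy$, termwise estimates in (4) give

$$
\operatorname{Re}q\ge0,\qquad |q|\le\frac{\Lambda^2}{y},\qquad |q'|\le\frac{\operatorname{Re}q}{y},\qquad |q|\le\frac{\Lambda^2}{|E|-W}\ \text{ if }|E|>W. \tag{A4}
$$

Unless $q\equiv0$, it follows that $|(\log q)'|\le1/y$. Integrate this horizontally and then vertically, and use $\sqrt e<2$. For $|E'-E|\le y/2$ and $0<y'\le y$,

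$$
|q(E'+iy')|\le2\frac{y}{y'}|q(E+iy)|,\qquad |q(E'+iy)|\ge\tfrac12|q(E+iy)| . \tag{A5}
$$

### 3. Prediction for arbitrary waveforms

From now on, $\eta=1/T$. Suppose a function $\hat q(E)$ satisfies

$$
\operatorname{Re}\hat q\ge0,\qquad\sup_{E\in\mathbb R}|\hat q(E)-q(E+i\eta)|\le\xi\eta .
$$

It need not be analytic. Let $Q$ and $\hat Q$ be the operators on $L^2(\mathbb R)$ that multiply the Fourier transform $\int g(t)e^{iEt}dt$ by $q(E+i\eta)$ and by $\hat q(E)$. Thus $Q$ is causal convolution with $e^{-\eta t}K(t)$.

Extend $f$ by zero outside $[0,T]$ and put $D=\partial_t+if+\eta$. By (3), the function $a(t)=e^{-\eta t}c_f(t)\mathbf 1_{t\ge0}$ solves $(D+Q)a=\delta(t)$. It satisfies $\|a\|^2\le1/(2\eta)$. Define the prediction by

$$
(D+\hat Q)\hat a=\delta(t),\qquad \hat c_f(t)=e^{\eta t}\hat a(t),
$$

taking the right limit at $t=0$. Since $D-\eta$ is skew-adjoint and $\operatorname{Re}\hat q\ge0$, the operator $D+\hat Q$ has an inverse of norm at most $1/\eta$. The difference $d=\hat a-a$ is therefore the unique $H^1$ solution of $(D+\hat Q)d=(Q-\hat Q)a$, and $\|d\|\le\xi\|a\|$. Equivalently,

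$$
(D+Q)d=g,\qquad g=(Q-\hat Q)\hat a,\qquad\|g\|\le\frac{\xi\eta(1+\xi)}{\sqrt{2\eta}} .
$$

Let $d_t$ be $d$ cut off after time $t$. Multiply by $\bar d$, integrate up to $t$, and use the causality of $Q$:

$$
|d(t)|^2+2\eta\|d_t\|^2+2\operatorname{Re}\langle d_t,Qd_t\rangle=2\operatorname{Re}\langle d_t,g\rangle\le2\eta\|d_t\|^2+\frac{\|g\|^2}{2\eta}.
$$

The third term on the left is nonnegative. Hence, for all $f$ and all $0\le t\le T$,

$$
|\hat c_f(t)-c_f(t)|\le\frac e2\,\xi(1+\xi). \tag{A6}
$$

## Appendix B: Random Detuning

Prepare $(|0\rangle+|1\rangle)/\sqrt2$ and hold the qubit at frequency $x$ for time $t$. Choose $\vartheta$ uniformly from $\{0,\pi/2,\pi,3\pi/2\}$ and measure $e^{-i\vartheta}\sigma^-+e^{i\vartheta}\sigma^+$. The outcome $s=\pm1$ has mean $\operatorname{Re}(e^{-i\vartheta}c)$. Therefore

$$
Y=2s\,e^{i\vartheta}e^{ixt}
$$

has mean $\tilde c(t)$. Averaging over $t$ gives (A3).

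The function $z\mapsto p/(p+q(z+ip))$ is analytic and bounded by $1$ on the closed upper half-plane. By the Poisson formula, its average against the Lorentzian $h/[\pi((x-E)^2+h^2)]$ is its value at $E+ih$. This proves (6).

The same shots can be reused across a whole interval. For a threshold $\nu>0$, write

$$
u_\nu(z)=\frac{\nu}{\nu+q(z)} .
$$

**Lemma 1.** *Let $J$ be an interval of length $y$, let $0<\alpha\le1$, and let $0<\delta\le1/2$. From $O\big((1+\nu/y)^2\alpha^{-2}\log(1/\delta)\big)$ shots one obtains $\hat u$ such that, with probability at least $1-\delta$,*

$$
\sup_{E\in J}|\hat u(E)-u_\nu(E+iy)|\le\alpha .
$$

*Proof.* Let $E_J$ be the center of $J$. Take $p=\min(\nu,y/2)$ and $h=y-p$, and run $n$ shots with the Lorentzian centered at $E_J$. Put

$$
\hat F(E)=\frac1n\sum_{i=1}^nY_i\,w_E(x_i),\qquad w_E(x)=\frac{(x-E_J)^2+h^2}{(x-E)^2+h^2}.
$$

The weight recenters the Lorentzian at $E$. By (6), the mean of $\hat F(E)$ is $F(E)=p/(p+q(E+iy))$.

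Since $|E-E_J|\le y/2\le h$, we have $w_E\le3$ and $|\partial_Ew_E|\le w_E/h\le6/y$. Use the Hilbert norm

$$
\|g\|_J^2=y^{-1}\int_J|g|^2+y\int_J|g'|^2,
$$

for which $\sup_J|g|^2\le2\|g\|_J^2$. Each summand $Y_iw_E(x_i)$ has squared norm at most $180$.

Pinelis's inequality [14] states that the average of $n$ Hilbert-space martingale differences, each of norm at most $B$, has norm at least $r$ with probability at most $2e^{-nr^2/2B^2}$. So $n=O((\nu/p\alpha)^2\log(1/\delta))$ shots ensure $\sup_J|\hat F-F|\le\alpha p/\nu$.

Replace any negative real part of $\hat F$ by zero. This cannot increase the error, since $\operatorname{Re}F\ge0$. Finally,

$$
u_\nu=\frac{\nu F}{p+(\nu-p)F},
$$

and this function of $F$ is $(\nu/p)$-Lipschitz on the right half-plane. Apply it to $\hat F$, and note that $\nu/p\le1+2\nu/y$. ∎

## Appendix C: Learning Algorithm

### 1. Interval test

The next lemma is a version of the classical weak-type bound for the Cauchy transform [15].

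**Lemma 2.** *Among intervals of length $y$ with disjoint interiors, at most $9\pi\Lambda^2/(\nu y)$ satisfy $|q(E_J+iy)|\ge\nu$.*

*Proof.* The function $\varphi=q/(\nu+q)$ is bounded and analytic, and

$$
\operatorname{Re}\varphi=\frac{\nu\operatorname{Re}q+|q|^2}{|\nu+q|^2}\ge\frac{|q|^2}{(\nu+|q|)^2}.
$$

On each interval counted, (A5) gives $|q(E+iy)|\ge\nu/2$, so $\operatorname{Re}\varphi\ge1/9$ there. The Poisson formula and (A4) give, for $h>0$,

$$
\int\frac{h^2}{E^2+h^2}\operatorname{Re}\varphi(E+iy)\,dE=\pi h\operatorname{Re}\varphi\big(i(y+h)\big)\le\frac{\pi\Lambda^2}{\nu}.
$$

Letting $h\to\infty$ proves the claim. ∎

To *test* $J$ at threshold $\nu$, apply Lemma 1 with $\alpha=1/12$. The interval passes if $|1-\hat u(E_J)|\ge1/4$. Suppose the estimate has its promised accuracy. Since $1-u_\nu=\varphi$ and $\nu\le|\nu+q|\le\nu+|q|$,

$$
\text{failing implies }|q(E_J+iy)|<\nu/2,\qquad\text{passing implies }|q(E_J+iy)|\ge\nu/6 . \tag{C1}
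$$

By Lemma 2, at most $170\Lambda^2/(\nu y)$ nonoverlapping intervals of length $y$ can pass.

### 2. The three stages

Set

$$
\nu_0=\frac{\varepsilon\eta}{4},\qquad\nu_k=2^k\nu_0,\qquad R=W+\frac{4\kappa}{T}.
$$

Fix an absolute constant $0<\beta\le1$, which is chosen in Appendix E. Let $y_0=2^\ell\eta$, where $\ell\ge0$ is the largest integer with $y_0\le\max(\eta,\beta R/\kappa)$. Then $\ell\le L$. Cover $[-R,R]$ by at most $4\kappa/\beta+1$ consecutive intervals of length $y_0$. Outside this cover, set $\hat q=0$.

1. **Search.** Test each interval, of length $y$, at threshold $\nu_0\eta/y$. If it fails, set $\hat q=0$ on it. If it passes and $y>\eta$, bisect it and test both halves. A passing interval of length $\eta$ is a *survivor*.
2. **Ranging.** Test each survivor at $\nu_1,\nu_2,\ldots$ until it first fails. Call the index of that failure $k$.
3. **Estimation.** On a survivor of index $k$, apply Lemma 1 with $\nu=\nu_k$ and $\alpha=2^{-k}/8$. Set $\hat q=\nu_k(1/\hat u-1)$, and replace any negative real part by zero.

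### 3. Accuracy

Suppose all estimates have their promised accuracy. Outside the cover, (A4) gives $|q(E+i\eta)|\le\Lambda^2/(R-W)=\nu_0$. On an interval that fails in stage 1, (C1) and (A5) give $|q(E+i\eta)|\le\nu_0$.

On a survivor of index $k$, the same two bounds give $|q|\le\nu_k$. Hence $|u_{\nu_k}|\ge1/2$ and $|\hat u|\ge1/4$, and $|\hat q-q|\le8\nu_k\alpha=\nu_0$. Altogether,

$$
\sup_{E\in\mathbb R}|\hat q(E)-q(E+i\eta)|\le\frac{\varepsilon\eta}{4}. \tag{C2}
$$

By (A6), the prediction error is at most $\varepsilon/2$.

### 4. Number of shots

We allow each stage a failure probability of $1/30$, and abort if any count below is exceeded. In stages 1 and 2, this probability is divided equally among the maximal number of tests.

In stage 1, at most $680\kappa$ intervals pass at each length. There are thus $O(\kappa L)$ tests. Each has $\nu/y\le1$ and costs $O(\log(\kappa L))$ shots. Young's inequality gives $L\ln\kappa\le\kappa+L\ln L$, so this stage costs $O(\kappa^2+\kappa L\log L)$.

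A survivor tested at $\nu_k$ has passed at $\nu_{k-1}$. There are at most

$$
n_k=1360\,\kappa\,2^{-k}
$$

such survivors. Only indices with $n_k\ge1$ occur, and for these $\nu_k/\eta\le340(\Lambda T)^2$. Stage 2 therefore has $O(\kappa)$ tests and costs $O((1+\Lambda T)^4\kappa\log2\kappa)$.

In stage 3, give each survivor of index $k$ the failure probability $1/(60n_k^2)$. The $n_k$ form a geometric sequence, so the total is at most $\sum_k1/(60n_k)\le1/30$. Up to a constant, the cost is

$$
(1+\Lambda T)^4\sum_kn_k4^k\log(60n_k^2)=(1+\Lambda T)^4(1360\kappa)^2\sum_k\frac{\log(60n_k^2)}{n_k}.
$$

The last sum is bounded by an absolute constant. This proves Result 1, with success probability at least $9/10$. ∎

## Appendix D: Lower Bounds

If two environments have amplitudes differing by more than $2\varepsilon$ for some waveform of duration $T$, no output is valid for both. A successful protocol must then distinguish them.

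### 1. Case I: One damped defect

Take one defect with coupling $\Lambda$, no pure dephasing, and $\Gamma=\eta$. Its frequency is $\omega_0=0$ or $\omega_1=\zeta\eta$, where $\zeta=500/\kappa\le1/5$. Subscripts $0$ and $1$ label the two cases.

We first show that the cases must be distinguished. Take $f=0$. The generator in (A1) is a symmetric matrix, so Duhamel's formula gives

$$
c_1(T)-c_0(T)=-i\zeta\eta\int_0^Tb_1(T-t)\,b_0(t)\,dt,
$$

$$
b_r(t)=-i\Lambda\int_0^te^{-(\eta+i\omega_r)(t-s)}c_r(s)\,ds .
$$

By (A2), $|c_r|\ge1/2$ and $|\arg c_r|\le\pi/6$ on $[0,T]$. Substitution gives a triple integral over a region of volume $T^3/6$. Its integrand has modulus at least $1/(4e)$ and argument at most $\pi/3+1/5$ in magnitude. The cosine of that angle exceeds $0.3$. Therefore

$$
|c_1(T)-c_0(T)|\ge\frac{\zeta(\Lambda T)^2}{220}>2\varepsilon .
$$

We next bound the information in one shot, with any waveform and any duration $t$. Let $d=(c_1-c_0,\;b_1-b_0)$, with second component $d_b$. From (A1),

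$$
\frac{d}{dt}\|d\|^2\le-2\eta|d_b|^2+2\zeta\eta|d_b||b_0| .
$$

Put $X^2=\|d(t)\|^2+2\eta\int_0^t|d_b|^2$. Since $2\eta\int_0^t|b_0|^2\le1$, Cauchy–Schwarz gives $X^2\le\zeta X$, so $X\le\zeta$.

For the input $\alpha_0|0\rangle+\alpha_1|1\rangle$, the final qubit state has the purification

$$
\alpha_0|0\rangle|\mathrm{vac}\rangle+\alpha_1\big(c_r(t)|1\rangle|\mathrm{vac}\rangle+|0\rangle|e_r\rangle\big).
$$

Here $e_r=(b_r(t),\sqrt{2\eta}\,b_r(\cdot))\in\mathbb C\oplus L^2[0,t]$ is orthogonal to the vacuum. The two purifications are at distance at most $X\le\zeta$. Mixed inputs are random choices of pure ones.

The Bhattacharyya overlap of the two outcome distributions is thus at least $1-\zeta^2/2$, for every shot and every history. By induction, the overlap of the full records is at least $(1-\zeta^2/2)^N$. Success with probability $2/3$ requires total variation distance at least $1/3$, hence overlap at most $\sqrt{8/9}$. This forces $N=\Omega(\zeta^{-2})=\Omega(\kappa^2)$.

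### 2. Case II: Many coherent defects

If $WT<\kappa^3$, then $\kappa L=O(\kappa^2)$ and Case I already proves (7). Otherwise, place $M\ge2W/\Delta$ sites in $[-W,W]$ with spacing $\Delta=3\sqrt\kappa/T$. Occupy $n=\lfloor\kappa/8\rfloor$ of them by undamped defects with $\lambda^2T^2=8\varepsilon$. Every such configuration obeys (2).

Hold the qubit at a site $x$ for time $T$. Then

$$
1-|c|^2=\sum_j\lambda^2\left|\int_0^Te^{i(\omega_j-x)t}\,\tilde c(t)\,dt\right|^2 .
$$

If $x$ is occupied, (A2) bounds its term below by $(5/6)^2\,8\varepsilon>5.5\varepsilon$. If $x$ is empty, integration by parts and (A2) bound the sum above by $\Lambda^2(2+\Lambda T)^2/\Delta^2\le\varepsilon$. The two values of $|c|$ differ by more than $2\varepsilon$, so all $\binom Mn$ configurations must be distinguished.

For each choice of its random seed, a protocol with $N$ binary outcomes has at most $2^N$ outputs. Hence

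$$
2^N\ge\tfrac23\binom Mn\ge\tfrac23(M/n)^n .
$$

Since $M/n\ge WT/\kappa^{3/2}\ge\sqrt{WT}$, we obtain $N=\Omega(\kappa L)$. Together with Case I, this proves Result 2. ∎

### 3. Case III: Population readout

Compare the empty environment with one undamped defect having $\lambda^2T^2=8\varepsilon\le1$ and frequency $\omega$ uniform in $[-W,W]$. On resonance, $|c(T)|=\cos\lambda T\le1-8\varepsilon/3$. The two cases must therefore be distinguished.

Consider a ramp, and let $\phi(t)=\int_0^tf$. In the interaction picture, (A1) gives

$$
b(t)=-i\lambda\int_0^te^{i\omega s-i\phi(s)}ds+\rho(t),\qquad|\rho(t)|\le\lambda^2\int_0^t\!\!\int_0^s|b(s')|\,ds'ds .
$$

Let $B$ be the supremum, over the ramp, of the $L^2[-W,W]$ norm of $b$ as a function of $\omega$. Plancherel's theorem and Minkowski's inequality give $B\le\lambda\sqrt{2\pi T}+B/2$. Hence $B^2\le8\pi\lambda^2T\le8\pi\lambda$.

During a hold at $x$ of any length, the transition probability is at most $4\lambda^2/(4\lambda^2+(x-\omega)^2)$. Its integral over $\omega$ is at most $2\pi\lambda$.

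In modulus, the off-diagonal entry of a product of $2\times2$ unitaries is at most the sum of the off-diagonal entries of the factors. The decay probability $P$ of a conventional shot thus satisfies

$$
\frac1{2W}\int_{-W}^WP\,d\omega\le\frac{3(8+2+8)\pi\lambda}{2W}=\frac{27\pi\lambda}{W}.
$$

Without the defect, no decay is ever seen. With it, the protocol makes the same choices until the first decay. The two records therefore differ in total variation by at most $27\pi N\lambda/W$. Requiring this to reach $1/3$ gives $N\ge W/(81\pi\lambda)$, which proves Result 3. ∎

## Appendix E: Experimental Non-idealities

Assume $\Lambda T\le1$ and $WT\ge C\kappa$, with $C\ge8$ a large absolute constant. Then $R\le3W/2$, and

$$
r:=\frac{\kappa y_0}{W}\le\max\left(\frac1C,\frac{3\beta}{2}\right).
$$

We can make $r$ as small as needed by choosing $C$ and $\beta$.

Lemma 1 tolerates a systematic error of $\alpha p/(2\nu)$ in the mean of $\hat F$, at a constant factor in cost. This error may vary from shot to shot, because the proof uses a martingale inequality. Here $p/\nu\ge1/680$ in all stages. There is thus an absolute constant $b_*>0$ such that a bias $b_*$ is tolerated in stage 1, and a bias $b_*2^{-k}\ge b_*/(1360\kappa)$ at index $k$ of stages 2 and 3.

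**Finite tuning range.** Skip every shot with $|x|>3W$ and record $Y=0$. All intervals lie in $[-2W,2W]$, so the omitted Lorentzian weight is at most $y/W\le r/\kappa$. This is within tolerance.

**Qubit noise.** Add to the qubit generator any Hamiltonian or Lindblad term of diamond norm at most $\gamma=\Lambda^2/W$. It may depend on time and on $x$, so it covers bounded flux noise and calibration errors. By Duhamel's formula, it biases $Y$ by at most $2\gamma t$, whose mean is $2\gamma/p$.

In stage 1 this bias is at most $8r$. In stages 2 and 3 it is $O(2^{-k}\gamma/\nu_0)=O(2^{-k}r)$. Both are within tolerance. The same noise changes the predicted gate itself by at most $\gamma T\le\varepsilon/C$, which fits in the margin left after (C2).

**Preparation and readout.** An imperfect initial qubit state and fixed, possibly unequal, readout flip probabilities change $\mathbb E\,Y$ to $v\,\mathbb E\,Y$ for a constant $v$. The readout offset cancels in the average over $\vartheta$. If $|v|\ge1/2$, then $O(\kappa^2)$ shots at $t=0$ determine $v$ to a sufficiently small multiple of $1/\kappa$, with probability $0.99$. Dividing by this estimate changes the cost only by a constant factor.

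**Finite pulses.** Ramps and $\pi/2$ pulses are covered if, after their known phases are removed, they change outcome probabilities by a sufficiently small multiple of $1/\kappa$. This is an assumption on the hardware.

**Hold time.** The mean hold time $1/p$ is always $O(W/\Lambda^2)$. In stage 1 it halves at each level, and each level has $O(\kappa\log(\kappa L))$ shots. Stages 2 and 3 take expected time $O(\kappa\nu_0^{-1}\log^22\kappa)$. The total expected hold time is therefore $O(WT^2\varepsilon^{-1}\log^2(\kappa L))$.

## Appendix F: Two-Qubit Gate and Fidelity Estimate

Work in the interaction picture of the two-qubit control, and let $S_m(t)$ be the lowering operator of qubit $m=1,2$. A shorter gate is treated by shortening the integrals below.

Expand the channel in a Dyson series in the couplings. Each insertion of the coupling to defect $j$ has diamond norm at most $2|\lambda_j|$. The evolution between insertions is completely positive and trace preserving.

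Each insertion also changes the parity of the operator on that defect between diagonal and off-diagonal, while the free evolution preserves it. A term therefore survives the trace only if every defect occurs an even number of times.

At order $2n$, every surviving sequence of defects admits a pairing of equal indices. The sum of $\prod|\lambda_j|$ over these sequences is thus at most $(2n-1)!!\,(2\Lambda^2)^n$. The time integrals contribute $T^{2n}/(2n)!$. So the term of order $2n$ has norm at most $(4\Lambda^2T^2)^n/n!$. For $\Lambda T\le1$, all orders above the second sum to at most

$$
(e^4-5)(\Lambda T)^4<50(\Lambda T)^4 .
$$

The second-order term is

$$
\mathcal E_2(\rho)=\sum_{m=1}^2\int_0^T\!\!\int_0^Te^{\eta(t-s)}k_m(t-s)\left[S_m(s)\rho S_m^\dagger(t)-S_m^\dagger(t)S_m(s)\rho\right]ds\,dt+\text{h.c.},
$$

where $k_m(t)=e^{-\eta t}K_m(t)\mathbf 1_{t\ge0}$ has Fourier transform $q_m(E+i\eta)$. Define $\hat{\mathcal E}_2$ by replacing $k_m$ with the inverse Fourier transform of $\hat q_m$, and put $\hat{\mathcal E}=\mathrm{id}+\hat{\mathcal E}_2$.

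Test $\hat{\mathcal E}_2-\mathcal E_2$ on a pure state, including an ancilla, against an observable of norm one. Each of the eight resulting terms has the form, or is the complex conjugate of the form,

$$
\int_0^T\!\!\int_0^T(\hat k_m-k_m)(t-s)\,\big\langle e^{\eta t}\chi(t),\,e^{-\eta s}\chi'(s)\big\rangle\,ds\,dt,
$$

with $\|\chi(t)\|,\|\chi'(s)\|\le1$. By Plancherel's theorem and (C2), its modulus is at most $eT\cdot\varepsilon\eta/4=e\varepsilon/4$. Hence $\|\hat{\mathcal E}_2-\mathcal E_2\|_\diamond\le2e\varepsilon<6\varepsilon$.

Equation (C2) holds for both qubits with probability at least $4/5$, which proves (9). In this picture, the average gate fidelity is the average of $\langle\psi|\mathcal E(|\psi\rangle\langle\psi|)|\psi\rangle$ over pure states. Its prediction error is therefore at most the diamond-norm error. ∎
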